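\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\on}{\text{ on }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Persistence of mixed Gaussian processes: negative correlations, exact asymptotics and infinite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada, Kilian and S\"onmez showed that, for non-negative covariances, a sum of two self-similar Gaussian processes has the persistence exponent of the summand with the greater index. We prove that it is enough for the negative part of the normalized covariance to have a monotone bound that is integrable in logarithmic time. Every non-integrable bound admits a counterexample.

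We also replace the error factor $T^{o(1)}$ by a power of $\log T$, which is unavoidable in general, and by a convergent factor if the correlations decay a little faster. In particular, the persistence probability of mixed fractional Brownian motion, independent or completely correlated with arbitrary signs, is asymptotic to $CT^{-(1-\max(1/2,H))}$. For infinite sums of independent self-similar processes, we give a necessary and sufficient condition for the exponent to be preserved.
\end{abstract}

\section{Introduction}
The persistence probability of a real-valued process $X=(X_t)_{t\ge0}$ and its persistence exponent are
\[
p_X(T):=\Prob\Big(\sup_{t\in[0,T]}X_t\le1\Big),\qquad \theta_X:=-\lim_{T\to\infty}\frac{\log p_X(T)}{\log T}\in[0,\infty],
\]
provided that the limit exists. The exponent is expected to depend only on the large-scale behaviour of the process, which explains its role in statistical physics. Surveys are given in \cite{BMS} for the physics literature and in \cite{AS} for the mathematical results.

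For fractional Brownian motion (FBM) $B^H$, Molchan \cite{Mol} found the exponent $1-H$. The exact asymptotics
\begin{equation}\label{eq:fbm}
p_{B^H}(T)\sim C_HT^{-(1-H)},\qquad C_H\in(0,\infty),
\end{equation}
was obtained recently by M\"onch \cite{Moe} for $H<1/2$ and by Hashorva and Novikov \cite[Theorem~1.1]{HN} for all $H\in(0,1)$.

Motivated by the mixed FBM $B^{1/2}+\alpha B^H$ of \cite{Che}, which is not self-similar, Aurzada, Kilian and S\"onmez \cite{AKS} considered sums $X+Y$ of self-similar centred Gaussian processes with indices $H>K$. Their Theorem~1 says that $\theta_{X+Y}=\theta_X$ if both $X$ and $X+Y$ have non-negative covariances and the covariance function of the Lamperti transform of $X$ is continuous, integrable and not zero. Non-negativity enters through Slepian's lemma. It restricts their result on completely correlated mixed FBM \cite{DSSV} to coefficients of equal sign. They pose as an open problem the case where $Y$ is an infinite sum whose indices accumulate at $H$.

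In this paper we determine how much negative correlation can be allowed. One might expect that no restriction is needed, since $Y$ is of lower order. This is false, even for Brownian motion $X$, and the threshold is integrability in logarithmic time. We also go beyond the exponent and estimate the ratio $p_{X+Y}/p_X$. It converges to a positive constant for all examples in \cite{AKS}, now with arbitrary signs. Finally, we treat infinite sums, where the exponent may change.

Stability of persistence exponents was studied for non-negative correlations in \cite{DM,AM}, and for stationary processes with correlations of both signs in \cite{FFM}. These results work on the logarithmic scale, and they do not cover non-stationary processes with negative correlations. Our main tool is a uniform bound for the derivative of the logarithmic persistence probability with respect to the barrier. For FBM, such a bound is given in \cite[Lemma~2.2]{HN}, with a proof that uses the explicit covariance. We need only a lower bound on the covariance.

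The results are stated in Section~\ref{sec:results}. Section~\ref{sec:examples} applies them to mixed FBM and related processes, and Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:results}
Throughout, $X$ and $Y$ are jointly Gaussian centred processes with continuous paths, and $S:=X+Y$. The process $X$ is $H$-self-similar, $H>0$, and not identically zero. Joint Gaussianity is implicit in \cite{AKS}, and the c\`adl\`ag self-similar Gaussian processes considered there are continuous by Belyaev's alternative. The Lamperti transform $Z(\tau):=e^{-H\tau}X_{e^\tau}$, $\tau\in\R$, is stationary. Its covariance function is denoted by $r$ and its spectral measure by $\mu$.

For a non-increasing function $g\colon[0,\infty)\to[0,\infty)$, consider the following conditions. Each is required for all $s\ge0$ and $t\ge u:=\max(s,1)$:
\begin{align}
\E[S_sS_t]&\ge-u^Ht^Hg(\log(t/u)),\tag{A}\label{A}\\
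|\E[Y_sX_t]|&\le u^Kt^Hg(\log(t/u)).\tag{B}\label{B}
\end{align}
Assume that $\Var Y_t=o(t^{2H})$. Letting $s\to\infty$ in \eqref{A} gives $r(\tau)\ge-g(|\tau|)$. For integrable $g$, the integral $\int_\R r$ is therefore well defined, and it lies in $[0,\infty]$ because $r$ is positive definite.

\begin{theorem}\label{thm:main}
Let $0<K<H$ and $\E\sup_{s\le t}|Y_s|=O(t^K)$ as $t\to\infty$. Assume \eqref{A} with an integrable $g$. Then $\theta_X$ and $\theta_S$ exist, and $\theta_S=\theta_X$. They are finite if and only if $\int_\R r>0$, and in this case the following holds.
\begin{enumerate}
\item[(i)] There is $C>0$ such that, for large $T$,
\[
(\log T)^{-C}\le\frac{p_S(T)}{p_X(T)}\le(\log T)^C.
\]
\item[(ii)] If \eqref{B} holds as well, then $p_S(T)/p_X(T)$ is bounded away from $0$ and $\infty$.
\item[(iii)] If \eqref{B} holds, $|r(\tau)|\le g(|\tau|)$ and $\int_0^\infty\sqrt g<\infty$, then $p_S(T)/p_X(T)$ converges to a limit in $(0,\infty)$.
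\end{enumerate}
\end{theorem}

The growth condition holds if $Y$ is $K$-self-similar, or a finite sum of self-similar processes with indices at most $K$. The setting of \cite[Theorem~1]{AKS} is the case $g=0$ with $r$ integrable. Since $\E[S_sY_t]=O(u^Ht^K)$, condition \eqref{A} follows from \eqref{B} and $r\ge-g(|\cdot|)$, with $2g(x)+Ce^{-(H-K)x}$ in place of $g$. For independent summands, \eqref{B} is trivial. We do not know whether the ratio already converges under the assumptions of (ii).

The next theorem shows that integrability of $g$ cannot be weakened, and that a power of $\log T$ does occur in (i), even for $g=0$.

\begin{theorem}\label{thm:sharp}
Let $0<K<H$.
\begin{enumerate}
\item[(i)] Let $g$ be non-increasing and not integrable. Then there are a process $X$ with $0\le r(\tau)\le e^{-|\tau|}$ and a $K$-self-similar process $Y$ such that \eqref{A} holds with $C(g(x)+e^{-x/C})$ in place of $g$, while $\theta_X<\infty=\theta_S$.
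\item[(ii)] Let $X$ be Brownian motion and $\gamma\in(1/2,1)$. There are a $K$-self-similar process $Y$ and $c>0$ such that $X+Y$ satisfies \eqref{A} with $g(x)=C(1+x)^{-\gamma}$, the covariance of $X-Y$ is non-negative, and for large $T$
\[
p_{X+Y}(T)\le T^{-1/2-c},\qquad p_{X-Y}(T)\ge T^{-1/2}(\log T)^c.
\]
\end{enumerate}
\end{theorem}

The last theorem needs no gap between the orders of $X$ and $Y$.

\begin{theorem}\label{thm:infinite}
Assume that $\mu$ is not purely singular and that $\theta_X\in[0,\infty]$ exists.
\begin{enumerate}
\item[(i)] Suppose that, as $T\to\infty$,
\begin{equation}\label{eq:small}
\E\sup_{t\le T}|Y_t|=o(T^H),\qquad \Var\int_1^T\frac{Y_t}{t^{1+H}}\dd t=o(\log T).
\end{equation}
If $X$ and $Y$ are independent, or if \eqref{A} holds with an integrable $g$, then $\theta_S=\theta_X$.
\item[(ii)] Let $X,Y^1,Y^2,\dots$ be independent, where $Y^i$ is a continuous centred Gaussian process that is self-similar with index $K_i\in(0,H)$. Suppose that $Y=\sum_iY^i$ converges a.s.\ locally uniformly. Let $\mu_i$ be the spectral measure of $W_i(\tau):=e^{-K_i\tau}Y^i_{e^\tau}$. If
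\begin{equation}\label{eq:M}
M(\eps):=\sum_{i\colon H-K_i\le\eps}\mu_i([-\eps,\eps])=o(\eps),\qquad\eps\downarrow0,
\end{equation}
then $\theta_S=\theta_X$. If \eqref{eq:M} fails and $0<\theta_X<\infty$, then
\[
\liminf_{T\to\infty}\frac{-\log p_S(T)}{\log T}<\theta_X.
\]
\end{enumerate}
\end{theorem}

For finite sums, \eqref{eq:M} is automatic. Thus no sign or decay condition on the covariances is needed for independent summands. The assumption on $\mu$ cannot be omitted. With independent standard normal $\xi_1,\xi_2,\xi_3$, take $X_t=t^H(\xi_1\cos\log t+\xi_2\sin\log t)$ and $Y_t=t^K\xi_3$. Then $\sup_{[0,T]}X$ is comparable to $T^H(\xi_1^2+\xi_2^2)^{1/2}$, so that $\theta_X=2H$. On the other hand, $S$ persists if $\xi_3\le-1$ and $\xi_1^2+\xi_2^2\le T^{-2(H-K)}$, which gives $p_S(T)\ge cT^{-2(H-K)}$.

\section{Mixed FBM and other corollaries}\label{sec:examples}
Let $(W,W')$ be a planar Brownian motion whose standard components have an arbitrary correlation in $[-1,1]$. Suppose that
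\begin{equation}\label{eq:volterra}
X_t=t^{H-1/2}\int_0^tF(v/t)\dd W_v,\qquad F\ge0,\qquad\int_0^xF^2\le Cx^{2\eta}\quad(0<x\le1),
\end{equation}
for some $\eta>0$, and that $Y$ is $K$-self-similar and adapted to $(W,W')$. For $s\le t$, only the part $v\le s$ of the integral is correlated with $X_s$ and $Y_s$. By the Cauchy--Schwarz inequality, \eqref{B} and $0\le r\le g(|\cdot|)$ hold with $g(x)=Ce^{-\eta x}$. Hence Theorem~\ref{thm:main}(iii) applies to $aX+bY$ for all $a\ne0$ and $b\in\R$.

\paragraph{Mixed and completely correlated mixed FBM.}
The Molchan--Golosov representation of $B^H$ has the form \eqref{eq:volterra}. Indeed, the formulas for its kernel, recalled in \cite[Section~3]{AKS}, show that $F\ge0$ and $F(v)=O(v^{-|H-1/2|})$ as $v\downarrow0$. So \eqref{eq:fbm} carries over to the mixed processes.

\begin{corollary}
For $0<K<H<1$, let $B^H$ and $B^K$ be the FBMs generated by $W$ and $W'$ through the Molchan--Golosov kernels. For all $a\ne0$ and $b\in\R$, there is $C\in(0,\infty)$ with
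\[
\Prob\Big(\sup_{t\in[0,T]}aB^H_t+bB^K_t\le1\Big)\sim CT^{-(1-H)},\qquad T\to\infty.
\]
\end{corollary}

Independent $W,W'$ give the (fractional) mixed FBM. The choice $W'=W$ gives the completely correlated version, including the case $ab<0$.

\paragraph{Mixed integrated FBM and Riemann--Liouville processes.}
The process $\int_0^t(t-v)^{H-1/2}\dd W_v$, $H>0$, satisfies \eqref{eq:volterra}. By Minkowski's inequality, so does $\int_0^tB^H_s\dd s$, with index $1+H$.

\begin{corollary}
Let $X$ and $Y$ be Riemann--Liouville processes or integrated FBMs generated by $W$ and $W'$, where $X$ has the greater self-similarity index. For all $a\ne0$ and $b\in\R$, there is $C\in(0,\infty)$ with $p_{aX+bY}(T)\sim Cp_{aX}(T)$.
\end{corollary}

\paragraph{Multi-mixed FBM.}
Infinite sums of independent FBMs were studied in \cite{AlS}. The Lamperti transform of $B^K$ has a covariance between $0$ and $e^{-K|\tau|}+e^{-(1-K)|\tau|}$. Its spectral density is thus bounded, uniformly for $K$ in a compact subset of $(0,1)$. For the sum below, this gives $M(\eps)\le C\eps\sum_{H-K_i\le\eps}a_i^2=o(\eps)$.

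\begin{corollary}
Let $B^H,B^{K_1},B^{K_2},\dots$ be independent FBMs with $K_i<H$ and $\inf_iK_i>0$, and let $\sum_ia_i^2<\infty$. Then $B^H+\sum_ia_iB^{K_i}$ has persistence exponent $1-H$, also if $\sup_iK_i=H$.
\end{corollary}

In contrast, take independent standard normal $\xi_i$ and $K_i=H(1-2^{-i})$. The series $\sum_{i\ge1}2^{-i/2}\xi_it^{K_i}$ violates \eqref{eq:M}, so its sum with an independent $B^H$ does not have exponent $1-H$.

\section{Proofs of the main results}\label{sec:proofs}
The idea is to study the process conditioned on persistence. By a correlation inequality, it stays near its conditional mean at least as often as the original process stays near zero. The conditional mean is the integral of the covariance against a negative measure, and we show that this measure has bounded mass on unit intervals. This lets us change the barrier and attach an initial time interval at bounded cost, which is done by Slepian's lemma in \cite{AKS}.

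We put $L=\log T$ and
\[
V(\tau):=e^{-H\tau}Y_{e^\tau},\qquad
U(\tau):=\begin{cases}S_{1+\tau},&-1\le\tau\le0,\\ Z(\tau)+V(\tau),&\tau\ge0,\end{cases}\qquad b(\tau):=e^{-H\tau^+}.
\]
For a compact set $J$ and a continuous barrier $\beta$, let $A(\beta,J):=\{U\le\beta\on J\}$ and $P(\beta,J):=\Prob(A(\beta,J))$. Thus $p_S(e^L)=P(b,[-1,L])$. The same objects for $Y=0$ are denoted by $U^0,A^0,P^0$. Further, $Q(L,x):=\Prob(Z\le x\on[0,L])$ and $I_n:=[n,n+1)$. Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to bounded positive factors.

\subsection{Gaussian tools}
Let $\cH$ be the Gaussian Hilbert space generated by the processes under consideration, with the $L^2$-norm $\|\cdot\|$. For $h\in\cH$, write $h_U(\tau):=\E[hU(\tau)]$, and similarly for other processes. A \emph{convex event} is a countable intersection of events $\{h\le a\}$ that has positive probability. We use the following facts, see \cite{Bog} unless another source is given.

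\begin{enumerate}
\item[(G1)] The Cameron--Martin formula reads $\E F(U-h_U)=\E[F(U)e^{-h-\|h\|^2/2}]$. By Jensen's inequality, $|\E[h\mid A]|\le\|h\|\sqrt{-2\log\Prob(A)}$. Consequently, a shift by $h_U$ changes $\sqrt{-2\log\Prob(A)}$ by at most $\|h\|$, cf.\ \cite[Proposition~1.6]{AD}. It multiplies the probability of a symmetric set by at least $e^{-\|h\|^2/2}$.
\item[(G2)] The map $\beta\mapsto\log P(\beta,J)$ is concave. For a convex event $A$, the Poincar\'e inequality $\Var(F(h_1,\dots,h_n)\mid A)\le\E[\sum_{i,j}\partial_iF\,\partial_jF\,\E[h_ih_j]\mid A]$ holds \cite{BL}.
\item[(G3)] Symmetric convex sets, and hence even log-concave functions, are non-negatively correlated under a centred Gaussian measure \cite{Roy}. A continuous centred Gaussian process $\xi$ on a compact set satisfies $\Prob(\sup|\xi|\le x)>0$ for $x>0$. A bounded one satisfies $\Prob(\sup|\xi|>x)\le2\exp(-cx^2/(\E\sup|\xi|)^2)$.
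\item[(G4)] By Slepian's lemma, the events that two Gaussian families stay below given barriers are non-negatively (non-positively) correlated if all cross-covariances are non-negative (non-positive).
\end{enumerate}

The first lemma is a version of the correlation inequality for centred convex sets of Nakamura and Tsuji \cite{NT}. For completeness, we derive it from (G3) by the doubling argument familiar from Brascamp--Lieb inequalities.

\begin{lemma}\label{lem:corr}
For a convex event $A$ and countably many $h_j\in\cH$ and $a_j>0$,
\[
\Prob\big(|h_j-\E[h_j\mid A]|\le a_j\text{ for all }j\bigm|A\big)\ge\Prob(|h_j|\le a_j\text{ for all }j).
\]
In particular, $\E[e^{h-\E[h\mid A]}\mid A]\le2e^{\|h\|^2/2}$ for $h\in\cH$.
\end{lemma}

\begin{proof}
By approximation with finite intersections, we may work with the standard Gaussian measure $\gamma_d$ on $\R^d$. After centring, the conditional law still has a log-concave density with respect to $\gamma_d$. Let $\mathcal C$ be the class of all centred laws with this property and with the same covariance matrix. Let $c_*$ be the infimum of $\nu(\varphi)/\gamma_d(\varphi)$ over $\nu\in\mathcal C$ and over bounded even log-concave $\varphi$ with $\gamma_d(\varphi)>0$. We have to show $c_*\ge1$.

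Centred log-concave densities with a given covariance matrix are uniformly bounded below on a fixed ball around $0$, see \cite[Theorem~5.14]{LV}. Together with (G3), this gives $c_*>0$.

Let $\xi,\xi'$ be independent with law $\nu\in\mathcal C$, and put $u=(\xi+\xi')/\sqrt2$ and $v=(\xi-\xi')/\sqrt2$. Given $u$, both the density of $v$ with respect to $\gamma_d$ and the product $\varphi(\xi)\varphi(\xi')$ are even and log-concave in $v$. Hence (G3) yields
\[
\nu(\varphi)^2\ge\E\varphi_1(u),\qquad\varphi_1(u):=\int\varphi\Big(\frac{u+v}{\sqrt2}\Big)\varphi\Big(\frac{u-v}{\sqrt2}\Big)\gamma_d(\mathrm dv).
\]
By Pr\'ekopa's theorem, the even function $\varphi_1$ is log-concave and the law of $u$ belongs to $\mathcal C$. So $\nu(\varphi)^2\ge c_*\gamma_d(\varphi_1)=c_*\gamma_d(\varphi)^2$. This shows $c_*^2\ge c_*$.
\end{proof}

\subsection{Changing the barrier}\label{sec:barrier}
In this subsection we assume \eqref{A} with an integrable $g$, as well as $\int_\R r>0$ and $\E\sup_{t\le T}|Y_t|=o(T^H)$. The last condition implies $\E\sup_{I_n}|V|\to0$. These assumptions remain true if $Y$ is replaced by $0$, so all statements also hold for $U^0$.

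Let $R$ be the covariance function of $U$. After replacing $g(x)$ by $g((x-1)^+)+Ce^{-x}$, we have
\[
R(\sigma,\tau)\ge-g(|\sigma-\tau|),\qquad\sigma,\tau\ge-1.
\]
We first construct positive functions in the reproducing kernel Hilbert space of $U$.

\begin{lemma}\label{lem:kernel}
There are $c_0,\tau_0>0$ and an even probability density $k>0$ on $\R$ such that $k(x+y)\ge e^{-|y|}k(x)$, $r*k\ge c_0k$, and the following holds. If $\varphi\ge0$ is integrable, $\kappa=k*\varphi$ and $h=\int_0^\infty U(s)\kappa(s)\dd s$, then $h_U\ge c_0\kappa$ on $[\tau_0,\infty)$.
\end{lemma}

\begin{proof}
Choose $c_0,D>0$ such that $\int_{-D}^Dr\ge3c_0$ and such that $\bar g(x):=g(|x|)\one_{|x|>D}$ has integral less than $c_0$. For $\eta\in(0,1)$, let $k$ be the probability density proportional to
\[
\sum_{j\ge0}c_0^{-j}\,\bar g^{*j}*e^{-\eta|\cdot|}.
\]
Then $\bar g*k\le c_0k$ and $k(x+y)\ge e^{-\eta|y|}k(x)$. Both properties pass to $\kappa$. As $\tau\to\infty$, we have $R(\tau,\tau+x)\to r(x)$ uniformly in $|x|\le D$. So for small $\eta$, large $\tau_0\ge D$ and $\tau\ge\tau_0$,
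\[
h_U(\tau)\ge\int_{-D}^DR(\tau,\tau+x)\kappa(\tau+x)\dd x-(\bar g*\kappa)(\tau)\ge2c_0\kappa(\tau)-c_0\kappa(\tau).
\]
The same computation gives $r*k\ge c_0k$.
\end{proof}

The next lemma is the main estimate. It is the counterpart of \cite[Lemma~2.2]{HN}. The last step of its proof is in the spirit of Ruelle's superstability estimates \cite{Rue}.

\begin{lemma}\label{lem:rho}
After increasing $\tau_0$, there is a constant $C$ with the following property. Let $J\subset[\tau_0,\infty)$ be compact and $\beta\in C(J)$. Then $P(\beta,J)>0$, and there is a finite positive measure $\rho$ on $J$ such that
\begin{align}
P(\beta+f,J)&\le P(\beta,J)\exp\Big(\int f\dd\rho\Big),&&f\in C(J),\label{eq:tangent}\\
\E[h\mid A(\beta,J)]&=-\int h_U\dd\rho,&&h\in\cH.\label{eq:mean}
\end{align}
If $\beta\ge-1$, then $\rho(I_n)\le C$ for all $n$.
\end{lemma}

\begin{proof}
{\it Construction of $\rho$:} Lemma~\ref{lem:kernel} provides $h$ with $h_U>0$ on $J$. By (G1) and (G3), the function $\log P(\cdot,J)$ is therefore finite on $C(J)$. It is concave and monotone, hence locally bounded and continuous. So it has a supergradient $\rho$ at $\beta$, which is a positive measure by monotonicity. This is \eqref{eq:tangent}. By (G1), the function $t\mapsto\log P(\beta+th_U,J)$ has derivative $-\E[h\mid A(\beta,J)]$ at $0$, and \eqref{eq:mean} follows.

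{\it A local inequality:} Let $\beta\ge-1$, and write
\[
m(\tau):=\E[U(\tau)\mid A(\beta,J)],\qquad\rho_n:=\rho(I_n),\qquad R_{nl}:=\int_{I_n}\int_{I_l}R\dd\rho\dd\rho.
\]
By Lemma~\ref{lem:corr}, there is $C_1$, independent of $J$, $\beta$ and $n\ge0$, such that $U\le m+C_1$ on $[n-1,n+2]$ with conditional probability at least $1/2$. Take a continuous $\chi$ with $\one_{I_n}\le\chi\le\one_{[n-1,n+2]}$ and put $f=-\chi\cdot(\beta-m-C_1)^+$. Then $P(\beta+f,J)\ge P(\beta,J)/2$. So \eqref{eq:tangent} gives $\int_{I_n}(\beta-m-C_1)\dd\rho\le\log2$. By \eqref{eq:mean}, it follows that
\begin{equation}\label{eq:local}
\sum_lR_{nl}=-\int_{I_n}m\dd\rho\le\log2+(1+C_1)\rho_n.
\end{equation}

{\it The uniform bound:} The Fourier transform $\hat k$ is real and at most $1$. Hence every finite positive measure $\nu$ of compact support satisfies
\[
\Big\|\int Z\dd\nu\Big\|^2\ge\int|\hat\nu|^2\hat k\dd\mu=\iint(r*k)(\sigma-\tau)\,\nu(\mathrm d\sigma)\nu(\mathrm d\tau)\ge4c_1\sum_n\nu(I_n)^2,
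\]
where $4c_1:=c_0\min_{[-1,1]}k$. Put $g_d:=g((|d|-1)^+)$ for $d\in\Z$, so that $R_{nl}\ge-g_{n-l}\rho_n\rho_l$. Fix $\eta>0$ with $\sum_dg_d(1-e^{-\eta|d|})^2\le c_1/2$.

Let $j\in\Z$ maximize $\sum_ne^{-2\eta|n-j|}\rho_n^2$. Denote the maximum by $\Theta$, and put $w_n:=e^{-\eta|n-j|}$. Maximality and the Cauchy--Schwarz inequality give
\[
\rho_n\le\sqrt\Theta,\qquad\sum_nw_n^2\rho_n\rho_{n+d}\le\Theta\qquad(d\in\Z).
\]
For $\nu:=\sum_nw_n\rho|_{I_n}$ we obtain
\[
\Big\|\int V\dd\nu\Big\|\le\sqrt\Theta\,\sum_nw_n\,\sup_{\tau\ge\tau_0}\|V(\tau)\|\le\sqrt{c_1\Theta}
\]
if $\tau_0$ is large, independently of $J$ and $\beta$. Thus $\sum_{n,l}w_nw_lR_{nl}=\|\int U\dd\nu\|^2\ge c_1\Theta$. Since $(w_n-w_l)^2\le(1-e^{-\eta|n-l|})^2(w_n^2+w_l^2)$, we get
\[
\sum_{n,l}w_n^2R_{nl}=\sum_{n,l}w_nw_lR_{nl}+\frac12\sum_{n,l}(w_n-w_l)^2R_{nl}\ge c_1\Theta-\frac{c_1}2\Theta.
\]
By \eqref{eq:local}, the left-hand side is at most $C(1+\sqrt\Theta)$. Hence $\Theta\le C$.
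\end{proof}

We record three consequences for compact $J\subset[\tau_0,\infty)$ and barriers $\beta,\beta'\ge-1$. First, \eqref{eq:tangent} gives
\begin{equation}\label{eq:lip}
|\log P(\beta,J)-\log P(\beta',J)|\le C\sum_n\sup_{I_n\cap J}|\beta-\beta'|.
\end{equation}
Second, put $G(x):=C\sum_{j\ge0}g(x+j)$, which decreases to $0$. By \eqref{eq:mean},
\begin{equation}\label{eq:G}
\E[U(\tau)\mid A(\beta,J)]\le G(\operatorname{dist}(\tau,J)),\qquad\tau\ge-1.
\end{equation}
Third, for every closed interval $I\subset[\tau_0,\infty)$ of length at most $1$,
\begin{equation}\label{eq:extend}
P(0,J\cup I)\ge cP(0,J).
\end{equation}
Indeed, by \eqref{eq:G} and Lemma~\ref{lem:corr}, we have $U\le C$ on $I$ with probability at least $1/2$ given $A(0,J)$. Now apply \eqref{eq:lip} on $J\cup I$ to the barriers $0$ and $C(1-\operatorname{dist}(\cdot,I))^+$. The case $J=\emptyset$ is included.

On $[-1,\tau_0]$, the process $Y$ need not be small compared with $X$, and $U$ may be degenerate. This interval is handled by the following lemma.

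\begin{lemma}\label{lem:glue}
For every sufficiently large $\tau_1$, there is $c>0$ such that
\[
\Prob\big(U\le b/2\on[-1,\tau_1]\bigm|A(\beta,J)\big)\ge c
\]
for all compact $J\subset[\tau_1,\infty)$ and all barriers $\beta\ge-1$.
\end{lemma}

\begin{proof}
Take $\kappa$ and $h$ from Lemma~\ref{lem:kernel} for
\[
\varphi(s):=\Big(c_0\int_0^1k\Big)^{-1}G((\tau_1-s)^+)\,\one_{[0,\tau_1+1]}(s).
\]
Then $h_U\ge0$ on $[\tau_0,\infty)$. Restricting the convolution $k*\varphi$ to $s\in[\tau,\tau+1]$ shows that $h_U(\tau)\ge G(\tau_1-\tau)$ on $[\tau_0,\tau_1]$. On $[-1,\tau_0]$, we have $h_U\ge-\int_0^\infty g((s-\tau_0)^+)\kappa(s)\dd s$. This integral tends to $0$ as $\tau_1\to\infty$, because $\kappa$ stays bounded and tends to $0$ pointwise. So for large $\tau_1$,
\[
G(\tau_1-\tau)-h_U(\tau)\le b(\tau)/4,\qquad\tau\in[-1,\tau_1].
\]
Fix such a $\tau_1$. Let $A:=A(\beta+h_U,J)$ and
\[
E:=\big\{|U-\E[U\mid A]|\le b/4\on[-1,\tau_1],\ |h-\E[h\mid A]|\le1\big\}.
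\]
By Lemma~\ref{lem:corr} and (G3), $\Prob(E\mid A)\ge c'>0$ uniformly in $J$ and $\beta$. By \eqref{eq:G}, the event $E$ implies $U-h_U\le b/2$ on $[-1,\tau_1]$. Applying (G1) to numerator and denominator, we see that the conditional probability in the lemma is at least
\[
\frac{\E[\one_Ee^h\mid A]}{\E[e^h\mid A]}\ge\frac{c'e^{-1}}{2e^{\|h\|^2/2}}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:glue}, \eqref{eq:lip} and \eqref{eq:extend} show that, for each fixed $x\ge\tau_0$ and $L\to\infty$,
\begin{equation}\label{eq:reduce}
p_S(e^L)\asymp P(0,[x,L])\ge e^{-CL},\qquad p_X(e^L)\asymp Q(L,0)\ge e^{-CL}.
\end{equation}
A lower bound on the logarithmic scale now follows from a decomposition into blocks, as in \cite{DM,AM}. We add a small noise to remove the negative correlations between the blocks.

\begin{lemma}\label{lem:blocks}
The exponent $\theta_X$ exists and is finite, and $p_S(T)\ge T^{-\theta_X+o(1)}$.
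\end{lemma}

\begin{proof}
Let $\theta_*:=\liminf_{\Lambda\to\infty}-\Lambda^{-1}\log Q(\Lambda,0)<\infty$. It suffices to prove $p_S(T)\ge T^{-\theta_*+o(1)}$, since the case $Y=0$ and \eqref{eq:reduce} then give $\theta_X=\theta_*$.

Fix $\alpha\in(0,1)$, let $\Lambda$ be large and $D=\alpha\Lambda$. Let $N$ be an independent continuous stationary centred Gaussian process with covariance function
\[
r_N(\tau):=\sum_{j\ge0}g(2^jD)\exp\Big(1-\frac{|\tau|}{2^{j+1}D}\Big).
\]
Then $r_N(\tau)\ge g(|\tau|)$ for $|\tau|\ge D$. Moreover, $\eps_\Lambda:=\sum_{j\ge0}r_N(j)\le C\int_{D/2}^\infty g\to0$ as $\Lambda\to\infty$. Since $\E(N(\tau)-N(\sigma))^2\le\eps_\Lambda|\tau-\sigma|/D$, we also have $\sup_{[0,\Lambda]}|N|\to0$ in probability.

Let $J$ be the union of the blocks $J_j:=\tau_0+j(\Lambda+D)+[0,\Lambda]$, $0\le j<n$. We use (G4), and then integrate \eqref{eq:tangent} with $f=-N$:
\[
\prod_{j<n}\Prob(U+N\le0\on J_j)\le\Prob(U+N\le0\on J)\le P(0,J)\,e^{\frac12\Var\int N\dd\rho}\le P(0,J)\,e^{C\eps_\Lambda n\Lambda}.
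\]
All factors on the left are positive. As $\sup_{J_j}|V|\to0$ in probability, their lower limit for $j\to\infty$ is at least $Q(\Lambda,-\alpha)/2$ if $\Lambda$ is large. By \eqref{eq:lip}, $Q(\Lambda,-\alpha)\ge e^{-C\alpha\Lambda}Q(\Lambda,0)$. By \eqref{eq:extend}, filling the gaps between the blocks costs at most a factor $e^{C\alpha n\Lambda}$. With \eqref{eq:reduce}, we arrive at
\[
\limsup_{L\to\infty}\frac{-\log p_S(e^L)}L\le\frac{\log2-\log Q(\Lambda,0)}\Lambda+C(\alpha+\eps_\Lambda).
\]
Let $\Lambda\to\infty$ along a suitable sequence, and then let $\alpha\to0$.
\end{proof}

\subsection{Changing the level}
This subsection concerns $X$ alone, and \eqref{A} is not assumed.

\begin{lemma}\label{lem:smallvalues}
Let $\mu$ be not purely singular, $\alpha\in(0,1)$ and $\Lambda>0$. There are $\eta,x_0,C>0$ such that the following holds for large $L$.
\begin{enumerate}
\item[(i)] $\Prob(\Leb\{\tau\in[0,L]\colon|Z(\tau)|\le\eta\}\ge\alpha L)\le e^{-\Lambda L}$.
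\item[(ii)] If $Q(L,x_0)\ge e^{-\Lambda L}$, then there is $h\in\cH$ with $h_Z\ge1$ on $[0,(1-\alpha)L]$ and $\|h\|^2\le CL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The measure $\mu$ dominates a non-zero symmetric measure with a bounded density of compact support. Hence the covariance matrix $\Sigma$ of $Z$ at any $n$ points of a lattice $x+\Z$ dominates a positive semidefinite matrix with trace $cn$ and norm at most $C$. By Markov's inequality and concavity of the logarithm, the probability that $|Z|\le\eta$ at all these points is at most
\[
e^{n/2}\det(I+\eta^{-2}\Sigma)^{-1/2}\le e^{n/2}(1+C\eta^{-2})^{-cn/(2C)}=:\pi_n.
\]
Take $n=\lfloor\alpha L\rfloor$. On the event in (i), consider those $x\in[0,1)$ for which $|Z|\le\eta$ at $n$ or more points of $(x+\Z)\cap[0,L]$. They form a set of measure at least $1/(L+1)$. By Fubini's theorem and a union bound, the event has probability at most $(L+1)2^{L+1}\pi_n$. Choose $\eta$ small.

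(ii) Let $\nu$ minimize $\sigma^2:=\|\int Z\dd\nu\|^2$ among probability measures on $[0,(1-\alpha)L]$. The convolution of $\nu$ with the uniform law on $[0,\alpha L]$ has a density $w\le1/(\alpha L)$, and $\|\int Zw\|\le\sigma$ by stationarity.

Take $\eta$ from (i) for $\alpha/2$ and $\Lambda+1$, and let $x_0=\eta/8$. Outside an event of probability $e^{-(\Lambda+1)L}$, we have $\int|Z|w\ge\eta/2$. If also $Z\le x_0$ on $[0,L]$, then $\int Zw\le2x_0-\int|Z|w\le-\eta/4$. Thus
\[
e^{-\Lambda L}\le e^{-(\Lambda+1)L}+e^{-\eta^2/(32\sigma^2)},
\]
which gives $\sigma^2\ge c/L$. By minimality of $\nu$, the variable $h:=\sigma^{-2}\int Z\dd\nu$ satisfies $h_Z\ge1$ on $[0,(1-\alpha)L]$.
\end{proof}

Put $\ell:=H^{-1}\log L$. By self-similarity and (G3), $\Prob(\sup_{[0,e^{-\ell}]}X>1/2)\le2e^{-cL^2}$. Therefore
\begin{equation}\label{eq:XQ}
\Prob\big(X\le\tfrac12\on[0,1],\ Z\le x\on[0,L]\big)\ge Q(L+\ell,x)-2e^{-cL^2},\qquad x\le\tfrac12.
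\end{equation}
Self-similarity also gives
\begin{equation}\label{eq:QX}
p_X(e^{L+\ell})\le Q(L,1/L).
\end{equation}
The next lemma is a form of continuity in the level. Under other assumptions, this is known from \cite{FFM,AM}.

\begin{lemma}\label{lem:level}
If $\mu$ is not purely singular and $\theta_X$ exists, then $-L^{-1}\log Q(L,x_L)\to\theta_X$ whenever $x_L\to0$. If $r$ is integrable and $\int_\R r=0$, then $\theta_X=\infty$.
\end{lemma}

\begin{proof}
Suppose that $Q(L,x_L)\ge e^{-\lambda L}$ along a sequence, where $\lambda<\infty$ and $x_L\to0$. Shifting by a multiple of the function in Lemma~\ref{lem:smallvalues}(ii) and using (G1), we obtain along this sequence
\begin{equation}\label{eq:levelshift}
Q((1-\alpha)L,x_L')\ge e^{-\lambda L-o(L)}\qquad\text{for every }\alpha\in(0,1)\text{ and every }x'_L\to0.
\end{equation}
For $x_L'=0$, this and \eqref{eq:XQ} give $(1-\alpha)\theta_X\le\lambda$. So the lower limit in the lemma is at least $\theta_X$. Conversely, let $\theta_X<\lambda<\infty$. By \eqref{eq:QX}, we have $Q(L,1/L)\ge e^{-\lambda L}$ for all large $L$. Then \eqref{eq:levelshift} shows that the upper limit is at most $\lambda/(1-\alpha)$.

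In the second assertion, $\mu$ is absolutely continuous and $\|\int_0^{L/2}Z\|^2=o(L)$. An $h$ as in Lemma~\ref{lem:smallvalues}(ii) with $\alpha=1/2$ would give $L/2\le\int_0^{L/2}h_Z=o(L)$. So $Q(L,1/L)<e^{-\Lambda L}$ eventually, for every $\Lambda$. Now use \eqref{eq:QX}.
\end{proof}

\subsection{Infinite sums}
\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
(i) By the first condition in \eqref{eq:small}, $\Prob(\sup_{I_n}|V|\le x)\to1$ for each $x>0$. So (G3) gives
\begin{equation}\label{eq:ball}
\Prob\big(|Y|\le\tfrac14\on[0,1],\ |V|\le x\on[0,L]\big)=e^{-o(L)}.
\end{equation}
Fix $x_L\downarrow0$ so slowly that \eqref{eq:ball} also holds for $x=x_L$.

{\it Lower bound:} We may assume $\theta_X<\infty$. Under \eqref{A}, Lemma~\ref{lem:level} shows $\int r>0$, and Lemma~\ref{lem:blocks} applies. In the independent case, \eqref{eq:XQ} gives for $x\le1/2$
\begin{equation}\label{eq:product}
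p_S(e^L)\ge\big(Q(L+\ell,x)-2e^{-cL^2}\big)\,\Prob\big(Y\le\tfrac12\on[0,1],\ V\le-x\on[0,L]\big).
\end{equation}
Take $x=-x_L$, and use \eqref{eq:ball} and Lemma~\ref{lem:level}.

{\it Upper bound:} Let $A:=A(b,[0,L])$, and suppose that $\Prob(A)\ge e^{-\lambda L}$ along a sequence, with $\lambda<\infty$. We show $\theta_X\le\lambda$. Put $m:=\E[V\mid A]$ and $f:=b-m+x_L$. By Lemma~\ref{lem:corr} and \eqref{eq:ball},
\[
\Prob(Z\le f\on[0,L])\ge e^{-\lambda L-o(L)}.
\]
We now average the barrier, similarly to the smoothing lemma of \cite{FFM}. By stationarity, the same lower bound holds on $[0,(1-\alpha)L]$ for each barrier $f(\cdot+s)$ with $0\le s\le\alpha L$. By (G2), it holds for their average over $s$.

From (G1) and the second condition in \eqref{eq:small}, we get $\sup_{y\le L}|\int_0^ym|=o(L)$. So the averaged barrier tends to $0$ uniformly. Lemma~\ref{lem:level} yields $(1-\alpha)\theta_X\le\lambda$ for every $\alpha\in(0,1)$.

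(ii) Put $\delta_i:=H-K_i$. The process $T^{-H}Y_{T\cdot}$ has the law of $\sum_iT^{-\delta_i}Y^i$. By the contraction principle, for $T\ge1$,
\[
T^{-H}\E\sup_{[0,T]}|Y|\le\sum_{i\le j}T^{-\delta_i}\E\sup_{[0,1]}|Y^i|+\E\sup_{[0,1]}\Big|\sum_{i>j}Y^i\Big|.
\]
An a.s.\ convergent Gaussian series converges in mean. Thus the first condition in \eqref{eq:small}, and with it \eqref{eq:ball}, always holds.

{\it Sufficiency:} The function $M$ is bounded by $\Var Y_1$. By independence,
\begin{align*}
\Var\int_0^LV&=\sum_i\int\Big|\int_0^Le^{(\mathrm i\lambda-\delta_i)\tau}\dd\tau\Big|^2\mu_i(\mathrm d\lambda)\\
&\le\sum_i\int\min\Big(L^2,\frac4{\max(\delta_i,|\lambda|)^2}\Big)\mu_i(\mathrm d\lambda)=8\int_{2/L}^\infty\frac{M(\eps)}{\eps^3}\dd\eps.
\end{align*}
Under \eqref{eq:M} this is $o(L)$, and (i) applies.

{\it Necessity:} Let $M_L:=M(1/L)\ge c/L$ along a sequence. Let $h$ be the sum, over all $i$ with $\delta_i\le1/L$, of the spectral components of $W_i(0)$ with frequencies in $[-1/L,1/L]$. Then $\|h\|^2=M_L$ and
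\[
h_Y(t)=\sum_{\delta_i\le1/L}t^{K_i}\int_{[-1/L,1/L]}\cos(\lambda\log t)\,\mu_i(\mathrm d\lambda).
\]
Since $e^{-1}\cos1>1/6$, we have $h_Y(t)\ge t^HM_L/6$ on $[e^{-L},e^L]$. On $[0,e^{-L}]$, we have $|h_Y|\le e^{1-HL}M_L$. Fix a small $x>0$, and shift the symmetric event in \eqref{eq:ball} by $-12xh_Y/M_L$. By (G1), the last probability in \eqref{eq:product} is at least $e^{-Cx^2L-o(L)}$, with $C$ independent of $x$.

By (G3), there is $x_1$ with $Q(L,x_1)\ge e^{-\theta_XL/2}$ for large $L$. Concavity in the level and Lemma~\ref{lem:level} give $\log Q(L,x)\ge-\theta_X(1-x/(2x_1))L-o(L)$. So \eqref{eq:product} yields
\[
\liminf_{L\to\infty}\frac{-\log p_S(e^L)}L\le\theta_X-\frac{\theta_Xx}{2x_1}+Cx^2,
\]
which is less than $\theta_X$ for small $x$.
\end{proof}

\subsection{The ratio of the persistence probabilities}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta:=H-K$. Then $\E\sup_{I_n}|V|\le Ce^{-\delta n}$, and \eqref{eq:small} holds. If $\int r=0$, then $r$ is integrable. In that case $\theta_X=\theta_S=\infty$ by Lemma~\ref{lem:level} and Theorem~\ref{thm:infinite}(i).

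From now on, let $\int r>0$. Then Section~\ref{sec:barrier} applies, and we choose $\tau_0$ and $\tau_1$ suitable for both $U$ and $U^0$. By Lemma~\ref{lem:blocks}, $\theta_X$ exists and is finite. It remains to prove (i)--(iii).

(i) As in \cite{AKS}, we cut at a time that is a power of $\log T$. Let $x:=2\delta^{-1}\log L$. By (G3), $\Prob(\sup_{[x,L]}|V|>1/L)\le2e^{-cL^2}$. Together with \eqref{eq:lip} and \eqref{eq:reduce}, this gives
\[
P(0,[x,L])\le P^0(1/L,[x,L])+2e^{-cL^2}\le CP^0(0,[x,L]).
\]
The same holds with $P$ and $P^0$ exchanged. By \eqref{eq:extend}, passing from $[x,L]$ to $[\tau_0,L]$ costs at most a factor $L^C$. The claim follows from \eqref{eq:reduce}.

(ii) For $\sigma\ge0$, we have
\[
\sum_{n\ge0}\sup_{\tau\in I_n}\big(|\E[V(\sigma)Z(\tau)]|+|\E[V(\sigma)V(\tau)]|\big)\le C(1+\sigma)e^{-\delta\sigma}.
\]
Here we used \eqref{B} for the first term when $\tau\ge\sigma$, and the Cauchy--Schwarz inequality otherwise. Let $A$ be either $A(\beta,[x,L])$ or $A^0(\beta,[x,L])$, where $\tau_0\le x\le L$ and $\beta\ge-1$. By Lemma~\ref{lem:rho}, $|\E[V(\sigma)\mid A]|\le C(1+\sigma)e^{-\delta\sigma}$.

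Put $v(\tau):=e^{-\delta\tau/2}$. Lemma~\ref{lem:corr} gives the first of the following two statements:
\begin{equation}\label{eq:tail}
\Prob(|V|\le v\on[x,\infty)\mid A)\to1,\qquad\frac{P(\beta,[x,L])}{P^0(\beta,[x,L])}\to1\qquad(x\to\infty).
\end{equation}
The second follows from the first and from \eqref{eq:lip} for the barriers $\beta$ and $\beta+v$. Both are uniform in $L$ and $\beta$. Now fix a large $x$ and use \eqref{eq:reduce}.

(iii) After enlarging $g$, we may assume that $g$ is continuous and that the covariances of $U$ and $U^0$ are bounded in absolute value by $g(|\sigma-\tau|)$, with $\sqrt g$ still integrable. Fix $\eps>0$, and write $e^{\pm\eps}$ for a factor in $[e^{-\eps},e^\eps]$. We will raise the barrier around a time $y$ so that the probability splits into two factors. For most $y$, this hardly changes the ratio $p_S/p_X$.

{\it Step 1: Splitting.} We claim that there are $D,B>0$ such that
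\begin{equation}\label{eq:split}
P(\beta,[-1,L])=e^{\pm\eps}P(\beta,J_1)P(\beta,J_2),\qquad J_1:=[-1,y-D],\quad J_2:=[y+D,L],
\end{equation}
whenever $\tau_1+D\le y\le L-D$ and
\begin{equation}\label{eq:admissible}
\beta\ge-\tfrac12\text{ everywhere},\qquad\beta\ge\tfrac34b\on[-1,\tau_1],\qquad\beta\ge B\on[y-D,y+D].
\end{equation}
Let $a(\tau):=\sqrt{g(|\tau-y|)}$ on $J_1$ and $a(\tau):=\pm\sqrt{g(|\tau-y|)}$ on $J_2$, with one fixed sign. As $\sqrt g$ is integrable, there are $t_D\to\infty$, independent of $y$ and $L$, with
\[
t_D\sum_n\sup_{I_n\cap(J_1\cup J_2)}|a|\le b(\tau_1)/4.
\]
For $J\in\{J_1,J_2,J_1\cup J_2\}$, put $\psi(t):=\log P(\beta+ta,J)-\log P(\beta,J)$. For $|t|\le t_D$, Lemma~\ref{lem:glue} lets us replace $J$ by $J\cap[\tau_1,\infty)$ at bounded cost, and then \eqref{eq:lip} gives $|\psi(t)|\le C$. By concavity, $\psi(t)\le C|t|/t_D$ for all $t$, and $\psi(t)\ge-C|t|/t_D$ for $|t|\le t_D$. For an independent standard normal $\xi$, it follows that
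\[
\Prob(U-\xi a\le\beta\on J)=P(\beta,J)\,\E e^{\psi(\xi)}=(1+o(1))P(\beta,J)
\]
as $D\to\infty$, uniformly in $y,L,\beta$.

For $\sigma\in J_1$ and $\tau\in J_2$, we have $|a(\sigma)a(\tau)|\ge g(\tau-\sigma)$. So all cross-covariances of $U-\xi a$ between $J_1$ and $J_2$ have the chosen sign. Applying (G4) for both signs gives $P(\beta,J_1\cup J_2)=e^{\pm\eps/2}P(\beta,J_1)P(\beta,J_2)$ for large $D$.

Fix such a $D$. By \eqref{eq:G} and Lemma~\ref{lem:corr}, the probability of $\sup_{[y-D,y+D]}U>B$ given $A(\beta,(J_1\cup J_2)\cap[\tau_1,\infty))$ tends to $0$ uniformly as $B\to\infty$. By Lemma~\ref{lem:glue}, the same is true given $A(\beta,J_1\cup J_2)$. This proves \eqref{eq:split}. We choose $D$ and $B$ so that it also holds for $P^0$.

{\it Step 2: Raising the barrier.} For $y\in\N$, let $h^y:=B'\int_\R Z(s)k(s-y)\dd s$. By Lemma~\ref{lem:kernel}, $h^y_Z\ge0$, and we fix $B'$ such that $h^y_Z\ge B+1$ on $[y-D,y+D]$. The covariances $\E[h^yh^{y'}]=B'^2(r*k*k)(y-y')$ are absolutely summable in $y-y'$, because $|r|*k*k$ is integrable and varies by a bounded factor on unit intervals. Hence
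\begin{equation}\label{eq:bessel}
\Big\|\sum_yt_yh^y\Big\|^2\le C\sum_yt_y^2.
\end{equation}
From here on, constants may depend on $\eps$, but not on $L$.

By \eqref{eq:bessel}, $h^y\to0$ weakly. So $h^y_U$ and $h^y_{U^0}$ tend to $0$ uniformly on compact sets. By dominated convergence, also $\sum_{n\ge0}\sup_{I_n}|h^y_V|\to0$. For large $y$, the barriers $b+h^y_U$ and $b+h^y_{U^0}$ therefore satisfy \eqref{eq:admissible}. By \eqref{eq:tail} and \eqref{eq:lip}, their factors for $J_2$ in \eqref{eq:split} have a ratio tending to $1$ as $y\to\infty$, uniformly in $L$. The factors for $J_1$ do not depend on $L$.

Thus there are $y_0\in\N$ and numbers $c_y>0$ such that, for $y_0\le y\le L-D$,
\begin{equation}\label{eq:cy}
c_ye^{\pm3\eps}=\frac{P(b+h^y_U,[-1,L])}{P^0(b+h^y_{U^0},[-1,L])}=\frac{p_S(e^L)}{p_X(e^L)}\cdot\frac{\E[e^{-h^y}\mid A(b,[-1,L])]}{\E[e^{-h^y}\mid A^0(b,[-1,L])]}.
\end{equation}
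The second equality is (G1).

{\it Step 3: Choice of $y$.} Let $E'\subset E$ be convex events with $\Prob(E'\mid E)\ge c$. Put
\[
F_y:=\frac{e^{-h^y}}{\E[e^{-h^y}\mid E]},\qquad t_y:=\E[F_y\mid E']-1.
\]
By Jensen's inequality and Lemma~\ref{lem:corr}, $\E[F_y^2\mid E]\le C$. For sums over any finite set of $y$, (G2) and \eqref{eq:bessel} give
\[
\sum t_y^2=\E\Big[\sum t_y(F_y-1)\Bigm|E'\Big]\le c^{-1/2}\Var\Big(\sum t_yF_y\Bigm|E\Big)^{1/2}\le C\Big(\sum t_y^2\Big)^{1/2}.
\]
Hence $\sum_yt_y^2\le C$.

Fix a large $x$, and let $E_1:=A(b,[x,L])$ and $E_2:=A^0(b+v,[x,L])$. By (ii), \eqref{eq:lip}, \eqref{eq:reduce} and \eqref{eq:tail}, all events in the chain
\[
A(b,[-1,L])\subset E_1\supset E_1\cap E_2\subset E_2\supset A^0(b,[-1,L])
\]
have comparable probabilities. We apply the bound on $\sum t_y^2$ to each of the four inclusions. It follows that the last quotient in \eqref{eq:cy} is $e^{\pm\eps}$ for all but $n_0$ values of $y$, where $n_0$ does not depend on $L$.

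For any two large $L,L'$, some $y\in\{y_0,\dots,y_0+2n_0\}$ is exceptional for neither. By \eqref{eq:cy}, the values of $\log(p_S/p_X)$ at $e^L$ and $e^{L'}$ differ by at most $8\eps$. Cauchy's criterion completes the proof.
\end{proof}

\subsection{The counterexamples}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Both parts use the same construction. Let $\delta:=H-K$, let $r\ge0$ be integrable, and let $w\colon[0,\infty)\to(0,1]$ be non-increasing and square-integrable. Define
\[
\zeta:=-\frac{\int_0^\infty Z(\tau)w(\tau)\dd\tau}{\int_0^\infty e^{-\delta\tau}w(\tau)\dd\tau},\qquad Y_t:=t^K\zeta,
\]
where the numerator converges in $L^2$. Then $\int_0^\infty Uw=0$. So on $A(b,[0,L])$,
\begin{equation}\label{eq:constraint}
\int_0^L|b-U|\,w\le\frac1H+\int_L^\infty Uw.
\end{equation}
For all $\tau\in\R$, we have $\E[\zeta Z(\tau)]=-c\int_0^\infty r(\tau-s)w(s)\dd s\le0$. In both parts, $r(\tau)\le e^{-|\tau|/2}$, so this covariance is $O(w(\tau/2)+e^{-\tau/4})$ for $\tau\ge0$. Hence \eqref{A} holds with the function $C(w(x/2)+e^{-x/C})$.

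(i) Take $w(\tau):=\min(g(2\tau),(1+\tau)^{-1})$. This function is not integrable. Otherwise monotonicity would give $\tau w(\tau)\to0$, and so $w(\tau)=g(2\tau)$ eventually. Thus $\Gamma_L:=\sum_{n=1}^Lw(n)\to\infty$, where $L\in\N$. Write $\Delta_If:=\sup_If-|I|^{-1}\int_If$. Below we construct $Z$ with $0\le r(\tau)\le e^{-|\tau|}$ such that, for large $L$,
\begin{equation}\label{eq:rough}
\Prob\big(\Delta_{[0,L^{-2}]}Z\le\Gamma_L^{-1/3}\big)\le e^{-L^2}.
\end{equation}
For the corresponding process $X$, we have $\theta_X<\infty$ by Lemma~\ref{lem:blocks}.

Since $\Var\int_L^\infty Uw\le C/L$, the bounds $|\zeta|\le L$ and $\int_L^\infty Uw\le\Gamma_L^{1/2}$ hold outside an event of probability $4e^{-cL\Gamma_L}$. Suppose that they hold and that $A(b,[0,L])$ occurs. Divide $[0,L]$ into $L^3$ intervals of length $L^{-2}$. By \eqref{eq:constraint}, the function $b-U\ge0$ has average at most $C\Gamma_L^{-1/2}$ on some $I_n$, and hence on one of these intervals $I$. As $b-V$ is $CL$-Lipschitz, we get
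\[
\Delta_IZ\le C\Gamma_L^{-1/2}+C/L\le\Gamma_L^{-1/3}.
\]
Therefore $p_S(e^L)\le4e^{-cL\Gamma_L}+L^3e^{-L^2}$, which shows $\theta_S=\infty$.

{\it Construction of $Z$:} For $n\ge2$, let $O_n$ be the stationary Ornstein--Uhlenbeck process with covariance function $e^{-n|\tau|}/(2\log n)$. Then $\E\sup_{[0,1]}|O_n|\le C$. We claim that, for each fixed interval $I$,
\begin{equation}\label{eq:OU}
\sup_{f\in C(I)}\Prob\big(\Delta_I(O_n+f)\le\tfrac1{12}\big)\to0,\qquad n\to\infty.
\end{equation}
We may assume $\int_If=0$. With probability tending to $1$, we have $|O_n|\le2$ on $I$ and $|I|^{-1}\int_IO_n\le1/12$. The event in \eqref{eq:OU} then forces $O_n+f\le1/6$, which is possible only if $f\le3$. For such $f$, the set $\{f\ge-1/12\}$ has measure at least $|I|/37$. It thus contains at least $cn$ deterministic points at mutual distance at least $1/n$, and $O_n\le1/4$ must hold at all of them. Their correlations are at most $1/e$, and $\sqrt{1-1/e}>1/4$. Slepian's comparison with an equicorrelated vector shows that the probability of this tends to $0$, uniformly in $f$.

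Now let $Z:=\sum_{j\ge1}2^{-j}O_{n_j}$ with independent summands. The series converges locally uniformly, and $0\le r(\tau)\le e^{-|\tau|}$. For each $j$, only finitely many $L$ satisfy $2^{-j-1}<12\,\Gamma_L^{-1/3}\le2^{-j}$. Conditioning on the other summands and using \eqref{eq:OU}, we can choose $n_j$ so that \eqref{eq:rough} holds for all these $L$, whatever the other $n_i$ are.

(ii) Here $r(\tau)=e^{-|\tau|/2}$, and we take $w(\tau):=(1+\tau)^{-\gamma}$. Then \eqref{A} holds as claimed. The covariance of $X-Y$ is non-negative because $\E[\zeta X_t]\le0$. By Lemma~\ref{lem:smallvalues}(i), there is $\eta>0$ such that
\[
E:=\big\{|\zeta|\le L,\ \Leb\{\tau\in[0,L]\colon|Z(\tau)|\le\eta\}<L/4\big\}
\]
satisfies $\Prob(E^c)\le2e^{-L}$ for large $L$.

{\it The process $X+Y$:} On $E\cap A(b,[0,L])$, the function $b-V$ is uniformly small on $[L/2,L]$. So the left-hand side of \eqref{eq:constraint} is at least $cL^{1-\gamma}$. Moreover, $Z\le1/L$ on $[C\log L,L]$. It follows that
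\[
\xi_L:=\int_L^\infty\big(Z(\tau)-e^{-(\tau-L)/2}Z(L)\big)w(\tau)\dd\tau\ge cL^{1-\gamma}.
\]
By the Markov property, $\xi_L$ is independent of $(Z(\tau))_{\tau\le L}$. Its variance is at most $CL^{1-2\gamma}$. Hence
\[
p_{X+Y}(e^L)\le Q(L-C\log L,1/L)\,e^{-cL}+2e^{-L}.
\]
Lemma~\ref{lem:level} with $\theta_X=1/2$ gives the first bound.

{\it The process $X-Y$:} Let $x:=\frac{1-\gamma}{2\delta}\log L$ and $A:=A^0(0,[x,L])$. By the arcsine law, $\Prob(A)\asymp e^{-(L-x)/2}$, so $\Prob(E\mid A)\to1$. This gives $\E[\int_x^LZ\mid A]\le-cL$. By \eqref{eq:mean}, $\E[X_t\mid A]\le0$ for all $t$. Consequently, $\E[\zeta\mid A]\ge cL^{1-\gamma}$. By Lemma~\ref{lem:corr} and (G3), the conditional probability given $A$ of
\[
X\le1\on[0,1],\qquad Z(\tau)\le1+\tau\text{ for all }\tau\ge0,\qquad\zeta\ge cL^{1-\gamma}-1
\]
is bounded away from $0$. For large $L$, these inequalities and $A$ imply $X-Y\le1$ on $[0,1]$ and $Z(\tau)\le e^{-\delta\tau}\zeta$ on $[0,L]$. Thus $p_{X-Y}(e^L)\ge ce^{-L/2}L^{(1-\gamma)/(4\delta)}$, which gives the second bound.
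\end{proof}

\end{document}
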